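\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Lie}{Lie}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\oY}{\overline{Y}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title{On the irreducibility of Ekedahl-Oort strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at almost all primes, the non-basic Ekedahl-Oort strata of a
Shimura variety with $\mathbb Q$-simple adjoint group are irreducible in each
connected component. This was known for Shimura varieties of Hodge type. Our
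proof includes the exceptional ones, and uses neither isogenies nor
uniformization.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathbf G,\mathbf X)$ be a Shimura datum such that $\mathbf G^{\rm ad}$
is $\mathbb Q$-simple, and fix a neat level. At almost all primes $p$ the
Shimura variety has an integral canonical model, by Bakker, Shankar and
Tsimerman \cite{BST}. Let $\mathrm{Sh}$ be its fiber over
$k=\overline{\mathbb F}_p$. The adjoint $p$-adic local system gives rise to an
$F$-crystal with $\mathbf G^{\rm ad}$-structure on $\mathrm{Sh}$, whose
reduction modulo $p$ is a $\mathbf G^{\rm ad}$-zip. The \emph{Ekedahl-Oort
strata} are the loci where the isomorphism class of this zip is constant, and
the \emph{basic locus} is the locus where all slopes of the adjoint isocrystal
vanish. Madapusi and Youcis \cite{MY} have shown that all Ekedahl-Oort strata
are smooth and non-empty.

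\begin{thm}\label{thm:main}
For all but finitely many $p$, every Ekedahl-Oort stratum which is not
contained in the basic locus meets every connected component of $\mathrm{Sh}$
in an irreducible variety.
\end{thm}

For the moduli space of principally polarized abelian varieties this was
conjectured by Oort \cite{Oort} and proved by Ekedahl and van der Geer
\cite{EvdG}. Van Hoften (\cite{vH}, Thm.~4) proved it for Shimura varieties of
Hodge type, using the Rapoport-Zink uniformization of the basic locus and a
theorem on $\ell$-adic monodromy. The new cases are those of type $E_6$, $E_7$
and mixed type $D$, which are not related to moduli of abelian varieties. Our
proof, completed in section \ref{sec:shimura}, is the same for all types other
than $A$. In type $A$ we quote \cite{vH}. The excluded primes arise from
spreading out, as they do in the construction of the exceptional models. They
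depend on the datum and the level, and we give no bound for them.

Much of the argument applies to any sufficiently versal family of zips. Let
$p$ be an arbitrary prime, let $G=\prod_i G_i$ be an adjoint reductive group
over $\mathbb Z_p$, written as the product of its simple factors over
$\mathbb Z_p$, and let $\mu$ be a minuscule cocharacter which is non-trivial in
each $G_i$. Choose a maximal torus and a Borel subgroup $T\subset B$. Put
$\cK=G(\breve{\mathbb Z}_p)$, and let $\cI\subset\cK$ be the preimage of
$B(k)$. Let $W$ be the absolute Weyl group, and let
$S=\bigsqcup S_i\subset\tS=\bigsqcup\tS_i$ be the sets of simple and of affine
simple reflections. Let $\tau$ represent the element of length zero in
$W\mu(p)W$. With $\sigma$ the Frobenius, put
\[
\delta=\mathrm{Ad}(\tau)\circ\sigma,\qquad I=S\cap\delta^{-1}(S).
\]
Then $\delta$ preserves $\cI$ and permutes $\tS$. Since $\mu$ is non-trivial in
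each factor, every $\delta$-orbit in $\tS$ meets $S$. We call $w\in W$
\emph{full in $G_i$} if $\{s\in S;\ s\le w\}$ meets every $\delta$-orbit in
$\tS_i$.

Let $P$ be the standard parabolic subgroup of type $I$. Let $X$ be a connected
smooth projective $k$-variety of dimension $\dim G/P$, let
$D=\bigcup D_\nu$ be a finite (possibly empty) union of smooth divisors, and
let $\zeta$ be a morphism from $X$ to the stack of $G$-zips of type $\mu$. It
defines a line bundle $\omega$ on $X$, and strata $X_w$ indexed by the set
${}^IW$ of shortest representatives of $W_I\backslash W$; see section
\ref{sec:basic}. We always assume:
\begin{enumerate}
\item[(H1)] The morphism $\zeta$ and its restrictions to the $D_\nu$ are
smooth.
\item[(H2)] The bundle $\omega$ is semiample, and has positive degree on every
irreducible complete curve not contained in $D$.
\end{enumerate}

\begin{thm}\label{thm:criterion}
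If $w\in{}^IW$ is full in every $G_i$, then $X_w$ is irreducible.
\end{thm}

This is proved in section \ref{sec:criterion}. A non-basic stratum may be full
in only one factor, however, and for a product of two Shimura varieties such
strata can be reducible. In section \ref{sec:factors} we show that one factor
is enough when the Frobenius eigenvalues in the different factors are related
as they are for a $\mathbb Q$-simple group.

\begin{cor}
In the situation of Theorem \ref{thm:criterion}, assume $D=\emptyset$. Then
$\pi_1(X_w)\to\pi_1(X)$ is surjective. For almost all $p$, the same holds for
the non-basic strata in a connected component of $\mathrm{Sh}$, if the Shimura
variety is compact and not of type $A$.
\end{cor}

\begin{proof}
The hypotheses of Theorems \ref{thm:criterion} and \ref{thm:onefactor} pass to
connected finite \'etale covers of $X$. So the preimage of $X_w$ in each such
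cover is connected.
\end{proof}

The reduction of irreducibility to a statement about one-dimensional strata
appears in \cite{Oort}, \cite{EvdG}, \cite{GY} and \cite{Goertz}. We use it on
the flag space of \cite{EvdG}, in the general form due to Goldring and
Koskivirta \cite{GK}. Two further arguments replace the uniformization of the
basic locus. Strata of dimension one in the same factor are compared by the
Hodge index theorem (Proposition \ref{prop:orbit}). Those in different factors
are compared by letting parahoric subgroups act on the set of components of an
Igusa tower (Lemma \ref{lem:igusa}).

\section{Basic properties of flag strata}\label{sec:basic}

Let $Q$ be the standard parabolic subgroup of type $\delta(I)$. The groups $P$
and $Q$ are the images in $G_k$ of $\cK\cap\delta^{-1}\cK$ and
$\cK\cap\delta\cK$, and $\delta$ induces a Frobenius isogeny between their Levi
quotients. The stack of $G$-zips is $[E\backslash G_k]$, where
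\[
E=\{(x,y)\in P\times Q;\ \delta(\bar x)=\bar y\}
\]
acts by $g\mapsto xgy^{-1}$. Its points are the orbits $E\cdot BwB$,
$w\in{}^IW$, and these have dimension $\dim P+\ell(w)$
(\cite{PWZ}, \S\S5--7). The stratum $X_w$ is the preimage of this orbit.

Thus $X$ carries a form $\cG$ of $G$, parabolic subgroups $\cP$ and $\cQ$, and
an isogeny $\delta$ between their Levi quotients. We put
$\omega=\det(\Lie\cG/\Lie\cP)^{-1}$. At each point of $X$, the map $\delta$ is
a bijection from the Borel subgroups of $\cP$ to those of $\cQ$, and it turns
relative position $v\in W_I$ into $\delta(v)$.

The \emph{flag space} $\pi\colon Y\to X$ is the bundle of Borel subgroups
$\cB\subset\cP$. It has dimension $\dim G/B$. For $w\in W$, let $Y_w$ be the
locus where $(\cB,\delta\cB)$ has relative position $w$. For
$\lambda\in X^*(T)$, let $\cL(\lambda)$ and $\cL'(\lambda)$ be the line bundles
on $Y$ attached to the character $-\lambda$ and to $\cB$ and $\delta\cB$,
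respectively. Then $\cL'(\lambda)=\cL(\lambda\circ\delta)$. Among the
$\cL(\lambda)$ are $\pi^*\omega$ and a $\pi$-ample bundle. If $\alpha_s$ is the
simple root belonging to $s\in S$, and $\cP_s\supset\cB$ is the parabolic
subgroup of type $s$, then $\cL(\alpha_s)=\Lie\cP_s/\Lie\cB$.

\begin{fact}\label{fact:strata}
\begin{enumerate}
\item The stratum $Y_w$ is smooth of pure dimension $\ell(w)$, and none of its
components lies over $D$. Its closure is $\oY_w=\bigcup_{v\le w}Y_v$. This is
normal, and it is smooth if the Schubert variety of $w$ is.
\item All the $\cL(\lambda)$ are torsion on $Y_w$.
\item For $w\in{}^IW$, the stratum $X_w$ is smooth of pure dimension $\ell(w)$,
none of its components lies in $D$, and $\pi(Y_w)=X_w$.
\item For $w\in{}^IW$, some positive power of $\omega$ has a section on
$\overline{X}_w$ whose non-vanishing locus is $X_w$.
\end{enumerate}
\end{fact}

\begin{proof}
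Put $E'=E\cap(B\times B)$. Then $Y$ is the pullback of $[E'\backslash G_k]$,
which is smooth over $[B\backslash G_k/B]$. By (H1), both $Y$ and the
$\pi^{-1}(D_\nu)$ are smooth over $[B\backslash G_k/B]$. Together with the
normality of Schubert varieties this gives (1). Similarly, (3) follows from
(H1) and the description of the $E$-orbits.

On $Y_w$ we have $\cL(w\lambda)\cong\cL'(\lambda)=\cL(\lambda\circ\delta)$. The
endomorphism $\lambda\mapsto\lambda\circ\delta-w\lambda$ of $X^*(T)$ is
injective, because $\delta$ multiplies lengths by $p$. So it has finite
cokernel, and (2) follows.

By \cite{GK}, Thm.~I.1.1, sections as in (4) exist for every character of the
Levi subgroup $L$ which is $L$-ample and orbitally $p$-close, and a
quasi-constant character is orbitally $p$-close for all $p$. The character
$\chi$ of $\omega$ is $L$-ample. It is proportional to the dual of the
minuscule cocharacter defining $P$ under the Killing form. So
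$|\langle\chi,\beta^\vee\rangle|$ takes at most one non-zero value on each
orbit of coroots under the Weyl and Galois groups, which is to say that $\chi$
is quasi-constant.
\end{proof}

We also need the following theorem of G\"ortz.

\begin{fact}[\cite{Goertz}, Thm.~1.1]\label{fact:DL}
Consider a connected reductive group over a finite field, and a set $S'$ of
simple reflections which meets every Frobenius orbit. Then the union of the
closed Deligne-Lusztig curves attached to the elements of $S'$ is connected.
\end{fact}

\section{Proof of the irreducibility criterion}\label{sec:criterion}

For $S'\subseteq S$ and $y,y'$ in the finite set $Y_e$, write $y\sim_{S'}y'$ if
$y$ and $y'$ lie in the same connected component of $\bigcup_{s\in S'}\oY_s$.
This equivalence relation is generated by the relations $\sim_s$, $s\in S'$.

\begin{lem}\label{lem:skeleton}
\begin{enumerate}
\item For $w\in W$, each connected component of $\oY_w$ meets $Y_e$. In
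particular, all the $Y_w$ are non-empty.
\item Any two points of $Y_e$ are equivalent under $\sim_S$.
\item Let $w_a$ be the longest element in the Weyl group of a factor $G_a$. Two
points of $Y_e$ in the same connected component of $\oY_{w_a}$ are equivalent
under $\sim_{S_a}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u$ be minimal such that the component meets $Y_u$. Then it contains a
complete component $V$ of $Y_u$. If $u\ne e$, then $V$ contains a complete
curve which does not lie over $D$. Both $\pi^*\omega$ and a $\pi$-ample bundle
are torsion on this curve, which contradicts (H2). Applying the result to $Y$
itself, we get $Y_e\ne\emptyset$, and $Y_e$ lies in the closure of each $Y_w$.

(2) We first show, as Oort does in the Siegel case, that the closed sets
$X_{\le d}=\bigcup_{\ell(w)\le d}X_w$ are connected for $d\ge1$. This is clear
for large $d$. Let $d\ge2$, and let $V$ be a component of a stratum of
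dimension $d$. By (H2) and Fact \ref{fact:strata} (3), a power of $\omega$
defines a morphism with connected fibers from the normalization of
$\overline V$ onto a normal projective variety of dimension $d$. By Fact
\ref{fact:strata} (4), the preimage of $\overline V\setminus V$ in the
normalization is the preimage of an ample divisor. Hence
$\overline V\setminus V=\overline V\cap X_{\le d-1}$ is non-empty and
connected. The various $\overline V$ meet only inside $X_{\le d-1}$, so a
disconnection of $X_{\le d-1}$ would extend to one of $X_{\le d}$. Descending
induction proves the claim.

Each irreducible curve in $X_{\le1}$ is the image of a component of $\oY_s$ for
some $s\in S\setminus I$, and a point of this component which lies over $X_e$
belongs to $Y_e$. It remains to link two points $\cB_1,\cB_2\in Y_e$ over the
same point of $X$. Their relative position $v\in W_I$ satisfies $\delta(v)=v$,
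so its support $I'\subseteq I$ is $\delta$-stable. The parabolic subgroup of
type $I'$ which contains $\cB_1$ also contains $\cB_2$, and $\delta$ induces a
Frobenius endomorphism of its adjoint reductive quotient. Its flag variety lies
in a fiber of $\pi$ and meets $\oY_s$, $s\in I'$, in the closed Deligne-Lusztig
curve of $s$. Now apply Fact \ref{fact:DL}.

(3) Form the flag space of $X$ for the group $\prod_{i\ne a}G_i$, and let $X'$
be the locus where $\cB=\delta\cB$. This is a smooth projective variety of
dimension $\dim G_a/P_a$, and its $G_a$-zip satisfies (H1). The line bundles
attached to the other factors are torsion on $X'$, as in Fact
\ref{fact:strata} (2). Hence $X'\to X$ is finite, and (H2) holds for the
$G_a$-zip as well. The flag space of $X'$ for $G_a$ is $\oY_{w_a}$, so we can
apply (2) to each connected component of $X'$.
\end{proof}

For $r\in\tS\setminus S$, let $\alpha_r$ be the lowest root of the
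corresponding irreducible root system. Then $\delta$ acts on $X_*(T)$ by
$\alpha_r^\vee\mapsto p\,\alpha_{\delta(r)}^\vee$ for all $r\in\tS$. For
$s,t\in S$ put
\[
\varepsilon(s,t)=\sum_{i\ge1}p^{-i}
\langle\alpha_t,\alpha^\vee_{\delta^{-i}(s)}\rangle .
\]
The Cartan integers between nodes in the same $\delta$-orbit lie in
$\{2,0,-1,-2\}$, and $-2$ occurs only in type $A_1$.

\begin{lem}\label{lem:degree}
Let $s,t\in S$, let $\gamma$ be a component of the smooth curve $\oY_s$, and
put $n=\#(\gamma\cap Y_e)$. Then $1+\varepsilon(s,s)>0$, and
\[
\deg\cL(\alpha_t)|_\gamma=\frac{n\,\varepsilon(s,t)}{1+\varepsilon(s,s)} .
\]
\end{lem}

\begin{proof}
The Cartan integers in $\varepsilon(s,s)$ form a periodic sequence which
contains $2$. If $-2$ does not occur, then $\varepsilon(s,s)>-1/(p-1)\ge-1$. If
it does, then the non-zero terms alternate in sign, and
$\varepsilon(s,s)=-2/(p^f+1)$ for some $f\ge1$.

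Define $d,d'\in X_*(T)$ by
$\langle\lambda,d\rangle=\deg\cL(\lambda)|_\gamma$ and
$\langle\lambda,d'\rangle=\deg\cL'(\lambda)|_\gamma$, so that $d'=\delta d$. On
$\gamma$, both $\cB$ and $\delta\cB$ lie in $\cP_s$. So
$\cL(\lambda)\cong\cL'(\lambda)$ whenever
$\langle\lambda,\alpha_s^\vee\rangle=0$, and hence $d'-d=c\,\alpha_s^\vee$ for
some $c\in\mathbb Q$. This gives
\[
d=c\,(\delta-1)^{-1}\alpha_s^\vee
=c\sum_{i\ge1}p^{-i}\alpha^\vee_{\delta^{-i}(s)},
\qquad \langle\alpha_t,d\rangle=c\,\varepsilon(s,t).
\]
The Borel subgroups of $\cP_s$ form a ruled surface over $\gamma$. The sections
$\cB$ and $\delta\cB$ have self-intersection numbers
$\langle\alpha_s,d\rangle$ and $\langle\alpha_s,d'\rangle$. They meet in $n$
points, transversally because $Y\to[B\backslash G_k/B]$ is smooth. The
difference of two sections has square zero, so
$2n=\langle\alpha_s,d+d'\rangle=2c\,(1+\varepsilon(s,s))$.
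\end{proof}

\begin{prop}\label{prop:orbit}
If $s,s'\in S$ lie in the same $\delta$-orbit, then the relations $\sim_s$ and
$\sim_{s'}$ coincide.
\end{prop}

\begin{proof}
Let $O$ be a $\delta$-orbit with $\#(O\cap S)\ge2$. For $s\in O\cap S$, let
$m\ge1$ be minimal with $t=\delta^{-m}(s)\in S$. The steps $s\mapsto t$ permute
$O\cap S$ cyclically. We consider two kinds of steps.

(a) Suppose that $m=1$, so that $t\in I$. On $\oY_t$ we have
$\delta\cB\subset\cP$, and $\cB\mapsto\delta\cB$ is a morphism $\oY_t\to\oY_s$
which is the identity on $Y_e$. A point $\cB'$ of $\oY_s$ is contained in
$\cQ$, since $s\in\delta(I)$. So $\cB'=\delta\cB$ for a unique
$\cB\subset\cP$, and this $\cB$ lies in $\oY_t$. Our morphism is therefore
proper and bijective, and $\sim_t$ coincides with $\sim_s$.

(b) Suppose that no $\delta^{-i}(s)$ with $0<i<m$ lies in the connected
component of $t$ in the affine Dynkin diagram. The terms of $\varepsilon(s,t)$
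with $i<m$ vanish, and by periodicity
\[
\varepsilon(s,t)>2p^{-m}-2\sum_{i>m}p^{-i}\ge0 .
\]
The Schubert variety of $ts$ is isomorphic to its Bott-Samelson resolution. So
$\oY_{ts}$ is a smooth projective surface, and it carries a Borel subgroup
$\cB''$ such that $(\cB,\cB'')$ and $(\cB'',\delta\cB)$ have relative positions
$\le t$ and $\le s$. The divisor $\oY_s$ is defined by $\cB''=\cB$, and thus
has normal bundle $\cL(\alpha_t)$. By Lemmas \ref{lem:skeleton} (1) and
\ref{lem:degree}, each component of $\oY_s$ has positive self-intersection.
These components are disjoint, so by the Hodge index theorem a connected
component of $\oY_{ts}$ contains at most one of them. As
$\oY_t\subset\oY_{ts}$, we see that $y\sim_t y'$ implies $y\sim_s y'$.

If (b) applies to every step, we are done by going around the cycle. Suppose it
fails for one step, because of $\delta^{-i}(s)$. The connected components of
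the diagram which meet $O$ are permuted cyclically by $\delta$, so their number
divides $m-i$. Hence $\delta^{-i}(s),\dots,\delta^{-(m-1)}(s)$ exhaust
$O\setminus S$. Then (a) applies to all the other steps, and these suffice to
link all elements of $O\cap S$.
\end{proof}

Now let $w\in W$ be full in every factor. By the proposition and Lemma
\ref{lem:skeleton} (2), the curves $\oY_s$ with $s\le w$ link any two points of
$Y_e$. By Lemma \ref{lem:skeleton} (1), the variety $\oY_w$ is connected. It is
normal, so $Y_w$ is irreducible. If $w\in{}^IW$, then $X_w=\pi(Y_w)$ is
irreducible, and Theorem \ref{thm:criterion} is proved.

\section{Comparison of the simple factors}\label{sec:factors}

Put $X^\circ=X\setminus D$. In this section we assume that no $G_i$ is of type
$A$, and we add three hypotheses.
\begin{enumerate}
\item[(H3)] On $X^\circ$, the bundle $\omega$ is the canonical bundle, and
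$\zeta$ is the reduction of an $F$-crystal with $G$-structure of type $\mu$.
Both $X^\circ$ and the $F$-crystal are defined over a finite field.
\end{enumerate}
Let $\cV_i$ be the $F$-isocrystal attached to the representation $\Lie G_i$. A
point is basic if all slopes of all the $\cV_i$ vanish there.
\begin{enumerate}
\item[(H4)] For each $i$, the locus in $X^\circ$ where all slopes of $\cV_i$
vanish is proper.
\item[(H5)] For each $i$ and each point $x$ of $X^\circ$ over a finite field,
the Frobenius eigenvalues on $\cV_{i,x}$ are algebraic numbers, and $x$ is
basic if and only if they are units at all places above $p$.
\end{enumerate}

\begin{thm}\label{thm:onefactor}
Under these assumptions, if $w\in W$ is full in at least one factor, then $Y_w$
is irreducible. If moreover $w\in{}^IW$, then $X_w$ is irreducible.
\end{thm}

Fix a factor $G_a$ in which $w$ is full, and an index $j\ne a$. For $s\in S_j$
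consider the smooth projective varieties
\[
Z=\oY_{w_a}\ \subset\ M_s=\oY_{w_as}.
\]
We will show that $\pi_0(Z)\to\pi_0(M_s)$ is bijective.

Outside type $A$, an affine Dynkin diagram has non-special nodes, and its
special nodes are pairwise non-adjacent. In particular the $\delta$-orbit $O$
of $s$ is a proper subset of $\tS_j$. It defines a $\delta$-stable parahoric
subgroup $\cK_s\supset\cI_j$ of $G_j(\breve{\mathbb Q}_p)$. Put
\[
J=G_j(\breve{\mathbb Q}_p)^\delta,\qquad J_s=\cK_s^\delta,\qquad
J_e=\cI_j^\delta .
\]
Then $J$ is the group of rational points of an isotropic
$\mathbb Q_p$-simple group. The $J_s$, $s\in S_j$, generate an open subgroup
$J^0$ of finite index which contains all unipotent elements. It has an affine
Tits system with Borel subgroup $J_e$, whose rank one parabolic subgroups are
the $J_s$ (\cite{BT}, \S5.2). Here we use that every $\delta$-orbit meets $S$.

When working with the $F$-crystal we pass to perfections, which affects neither
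topological spaces nor \'etale covers, and we view parahoric subgroups as
perfect group schemes; compare \cite{XZ}, \S5.3. Since
$\cK\mu(p)\cK=\cK\tau\cK$, the $F$-crystal has \'etale locally a frame in which
its Frobenius is $b\tau\sigma$ with $b\in\cK$. Two such frames differ by some
$h\in\cK\cap\delta^{-1}\cK$, which changes $b$ into $h^{-1}b\delta(h)$, and
$\zeta$ is given by $b$ modulo $p$. On $Y$ we use frames in which $\cB=B$.
These are unique up to $\cI$, and $Y_w$ is the locus where $b\in\cI w\cI$.

Over $M_s\cap\pi^{-1}(X^\circ)$, the component $b_j$ lies in $\cK_s$. By Lang's
theorem, the solutions $g\in\cK_s$ of
\[
g^{-1}\delta(g)=b_j
\]
form a pro-\'etale $J_s$-torsor $\widetilde M_s$. A solution identifies the
$G_j$-isocrystal with the constant one given by $\tau\sigma$, so all slopes of
$\cV_j$ vanish. By (H4) and Fact \ref{fact:strata} (1), all of $M_s$ lies over
$X^\circ$.

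Let $C_s\subset\cK_s/\cI_j$ be the closed Deligne-Lusztig curve of $s$ for the
Frobenius $\delta$. It is smooth, and connected by Fact \ref{fact:DL}. We have
a $J_s$-equivariant morphism
\[
\phi\colon\widetilde M_s\longrightarrow C_s,\qquad g\mapsto g\cI_j .
\]
A point maps to a rational point of $C_s$ if and only if it lies over $Z$. The
fiber of $\phi$ over the base point is a $J_e$-torsor $\widetilde Z\to Z$ which
does not depend on $s$.

\begin{lem}\label{lem:igusa}
Let $s\in S_j$.
\begin{enumerate}
\item The torsor $\widetilde M_s$ is trivial over each component $\gamma$ of
$\oY_s$, and $\phi$ maps each section over $\gamma$ bijectively onto $C_s$.
\item The map $\pi_0(\widetilde Z)\to\pi_0(\widetilde M_s)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose first that $O\subset S$, so that
$\cK_s\subset\cK\cap\delta^{-1}\cK$. Choose a point of $\gamma\cap Y_e$ and, by
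Lang's theorem, a frame with $b=1$ at this point. Changing the frame by
$g\in\cK_s$ gives a point in the same fiber of $\pi$, with
$b=g^{-1}\delta(g)$. In this way $C_s$ embeds into $\oY_s$, necessarily with
image $\gamma$, and $g$ is the required section.

Otherwise $O$ consists of special nodes, which are pairwise non-adjacent. With
$q=p^{\#O}$ we get $\varepsilon(s,s)=2/(q-1)$. Let $2\rho$ be the sum of the
positive roots. By (H3), the anticanonical bundle of $\pi^{-1}(X^\circ)$ is
$\cL(2\rho)$. The normal bundle of $\oY_s$ is $\Lie\cG/\Lie\cP_s$, with
determinant $\cL(2\rho-\alpha_s)$. So the tangent bundle of $\gamma$ is
$\cL(\alpha_s)$, and by Lemma \ref{lem:degree} it has degree $2n/(q+1)>0$.
Hence $\gamma\cong\mathbb P^1$ and $n=q+1$. In particular the torsor is trivial
over $\gamma$.

In this case $C_s$ is a projective line with $q+1$ rational points. A section
gives a map $\gamma\to C_s$ under which the preimage of these points is
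$\gamma\cap Y_e$. So the map is non-constant, and each rational point has
exactly one preimage. Up to a power of Frobenius it is a separable map
$\mathbb P^1\to\mathbb P^1$, say of degree $m$, which is totally ramified at
three or more points. The Hurwitz formula gives $2m-2\ge3(m-1)$, so $m=1$.

(2) Let $U\subset J_s$ be an open normal subgroup which acts trivially on
$C_s$, and let $M'$ be a connected component of $U\backslash\widetilde M_s$. It
is proper and irreducible. By (1) and Lemma \ref{lem:skeleton} (1), it contains
a complete curve which maps bijectively onto $C_s$. This curve surjects onto
the irreducible curve $C'$ in the Stein factorization $M'\to C'\to C_s$. Hence
$C'\to C_s$ is bijective, and the fibers of $M'\to C_s$ are non-empty and
connected. Passing to the limit over $U$, we see that each connected component
of $\widetilde M_s$ meets $\widetilde Z$ in a non-empty connected set.
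\end{proof}

Let $\Pi$ be the profinite set $\pi_0(\widetilde Z)$. By the lemma, the action
of $J_e$ on $\Pi$ extends to each of the groups $J_s$, and
\begin{equation}\label{eq:orbits}
J_e\backslash\Pi=\pi_0(Z),\qquad J_s\backslash\Pi=\pi_0(M_s).
\end{equation}

\begin{lem}\label{lem:finite}
The set $\Pi$ is finite.
\end{lem}

\begin{proof}
Let $z\in\Pi$ lie over the component $Z_0$ of $Z$. Its stabilizer
$H_z\subset J_e$ is the monodromy group of $\widetilde Z$ over $Z_0$. We have
to show that $H_z$ is open.

We first show that $H_z$ is infinite. Choose $y\in Z_0\cap Y_e$; this is a
basic point. There is an element $v\le w_a$ such that the component of $v\tau$
in $G_a$ is a translation $\mu'(p)$. Here $\mu'\ne0$, and $\mu'$ is dominant or
antidominant because $\tau$ has length zero. Since $y\in\oY_v\subset Z$, we can
choose $y'\in Z_0\cap Y_v$. The lengths of the translations by
$\mu',\sigma\mu',\dots$ add up. So the $G_a$-component of the $m$-th power of
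Frobenius at $y'$ has Hodge point $\mu'+\dots+\sigma^{m-1}\mu'$, which grows
linearly with $m$. Thus $y'$ is not basic.

Choose a finite field over which $Z_0$, $y$ and $y'$ are defined. The unit-root
$F$-isocrystal $\cV_j$ on $Z_0$ corresponds to a representation of the
arithmetic fundamental group on $\Lie J$ (see \cite{Crew}), with geometric
monodromy group $\mathrm{Ad}(H_z)$. If this group is finite, then the Frobenius
elements of $y$ and $y'$ have the same $m$-th power for some $m\ge1$. This
contradicts (H5).

Next we construct a measure on $\Pi$. Let $\Sigma$ be the part of
$\widetilde Z$ over $Y_e$, and give each $J_e$-orbit in $\Sigma$ the Haar
measure of mass one. By Lemma \ref{lem:igusa} (1), we can identify $\Sigma$
with the set of components of the part of $\widetilde M_s$ over $\oY_s$. This
is a finite union of $J_s$-torsors, so the measure is $J_s$-invariant. The map
$\Sigma\to\Pi$ is $J_s$-equivariant, and surjective by Lemma
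\ref{lem:skeleton} (1). Hence $\Pi$ carries a finite measure of full support
which is invariant under all the $J_s$.

We conclude by Furstenberg's proof of the Borel density theorem \cite{Fu}. The
map $z\mapsto\Lie H_z$, from $\Pi$ to the variety of subspaces of $\Lie J$, is
continuous. It is $J_s$-equivariant because $J_e$ is open in $J_s$. So the
image of our measure is invariant under $J^0$. If $u(t)$, $t\in\mathbb Q_p$, is
a unipotent one-parameter subgroup and $\mathfrak h$ is a subspace, then
$u(t)\mathfrak h$ converges to a subspace fixed by $u$ as $|t|\to\infty$. By
dominated convergence, a finite invariant measure is supported on the fixed
subspaces. So $\Lie H_z$ is normalized by all unipotent one-parameter
subgroups. As $J$ is isotropic and $\mathbb Q_p$-simple, their Lie algebras
generate the simple Lie algebra $\Lie J$. Thus $\Lie H_z$ is a non-zero ideal,
and $H_z$ is open.
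\end{proof}

\begin{prop}\label{prop:pi0}
For every $s\in S_j$, the map $\pi_0(Z)\to\pi_0(M_s)$ is bijective.
\end{prop}

\begin{proof}
Let $N\subset J_e$ and $N_s\subset J_s$ be the kernels of the actions on $\Pi$.
Then $N=N_s\cap J_e$ for all $s$, and $N$ is open by Lemma \ref{lem:finite}.

We claim that every $u\in J_e$ which lies in a root subgroup of $J$ belongs to
$N$. Contracting $u$ by a split torus, we find $h\in J^0$ with
$h^{-1}uh\in N$. We may assume $h\notin J_e$. Write $h=g_1\cdots g_r$ with
$g_i\in J_{s_i}$ and $r$ minimal. The element $u$ fixes the chambers $J_e$ and
$hJ_e$ of the building, hence every chamber of a minimal gallery between them.
Therefore
\[
u_i=(g_1\cdots g_i)^{-1}u\,(g_1\cdots g_i)\in J_e\qquad(0\le i\le r).
\]
We have $u_r\in N$. If $u_i\in N$, then
$u_{i-1}=g_iu_ig_i^{-1}\in N_{s_i}\cap J_e=N$. The claim follows.

In particular, $N_s$ contains the root group of the simple affine root of $J$
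which corresponds to $s$. This group acts non-trivially on $J_s/J_e$, so the
normal subgroup $N_s$ is not contained in $J_e$. As $J_e$ is a maximal subgroup
of $J_s$, we get $J_s=J_eN_s$. Now apply \eqref{eq:orbits}.
\end{proof}

Let $s\in S\setminus S_a$ and $y\sim_sy'$. Then $y$ and $y'$ lie in one
component of $M_s$, hence in one component of $Z$, and so $y\sim_{S_a}y'$ by
Lemma \ref{lem:skeleton} (3). By Lemma \ref{lem:skeleton} (2), any two points
of $Y_e$ are therefore equivalent under $\sim_{S_a}$. Since $w$ is full in
$G_a$, Proposition \ref{prop:orbit} shows that they are linked by the curves
$\oY_s$ with $s\le w$. As at the end of section \ref{sec:criterion}, the
variety $\oY_w$ is connected and normal. This proves Theorem
\ref{thm:onefactor}.

\section{Application to Shimura varieties}\label{sec:shimura}

We return to Theorem \ref{thm:main}. If $\mathbf G^{\rm ad}$ is of type $A$,
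there is a datum of Hodge type with the same adjoint datum and simply connected
derived group (\cite{Deligne}, 2.3.10). Each component of our Shimura variety
is covered, over the adjoint Shimura variety, by a component for this datum. At
almost all $p$ the covering extends to a finite \'etale map of the models which
respects the stratifications. So the theorem follows from \cite{vH}, Thm.~4.

From now on $\mathbf G^{\rm ad}$ is not of type $A$; it then has real rank at
least $2$. Take a geometric component of the Shimura variety, and a smooth
projective toroidal compactification whose boundary has simple normal
crossings. Let $\cM$ be the canonical extension of the adjoint filtered flat
bundle. By Mumford (\cite{Mumford}, \S3), the Kodaira-Spencer map
\[
\mathcal T(-\log D)\longrightarrow\cM/\mathrm{Fil}^0\cM
\]
is an isomorphism, and a power of the log canonical bundle is the pullback of
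an ample bundle on the Baily-Borel compactification. We spread out these
objects and morphisms over a ring of integers with finitely many primes
inverted, and let $(X,D)$ be a fiber over $k$. For almost all $p$, the open
part $X^\circ$ is a connected component of $\mathrm{Sh}$, and every component
arises in this way \cite{BST}.

\begin{fact}\label{fact:crys}
For almost all $p$ the following hold.
\begin{enumerate}
\item The $p$-adic completion of $\cM$ underlies a logarithmic
Fontaine-Laffaille module, associated with the adjoint $p$-adic local system.
After inverting $p$, it is the adjoint realization of a logarithmic
$F$-isocrystal with $\mathbf G^{\rm ad}$-structure.
\item At each point of $X^\circ$ over a finite field, the semisimple conjugacy
class of the linearized Frobenius lies in
$(\mathbf G^{\rm ad}/\!/\mathbf G^{\rm ad})(\mathbb Q)$.
\end{enumerate}
\end{fact}

The Fontaine-Laffaille module is due to Esnault and Groechenig; see \cite{EG}
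and \cite{PST}, \S5 and Appendix. The remaining statements are due to Huryn,
Kedlaya, Klevdal and Patrikis; see \cite{HKKP}, Thm.~1.1 and the remarks
following it.

For large $p$, the group $\mathbf G^{\rm ad}_{\mathbb Z_p}$ is the identity
component of the automorphism group of its Lie algebra. So by strong
divisibility, $\cM$ defines a logarithmic $F$-crystal with
$\mathbf G^{\rm ad}$-structure. Its type $\mu$ is the Hodge cocharacter, up to
inversion and a Frobenius twist. Its reduction, with the Hodge and conjugate
filtrations and the divided Frobenius, is a zip on all of $X$. Let $G$ be the
product of those simple factors of $\mathbf G^{\rm ad}_{\mathbb Z_p}$ in which
$\mu$ is non-trivial, and let $\zeta$ be the resulting $G$-zip. The omitted
factors affect neither the Ekedahl-Oort strata nor the basic locus.

\begin{prop}
For almost all $p$, the triple $(X,D,\zeta)$ satisfies {\rm(H1)--(H5)}.
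\end{prop}

\begin{proof}
The Kodaira-Spencer isomorphism identifies $\omega$ with the log canonical
bundle. This gives (H2) and (H3).

In the Hodge type case, the smoothness of $\zeta$ is due to Zhang \cite{Zhang}
and, at the boundary, to Andreatta \cite{Andreatta}. We check surjectivity on
tangent spaces at $x\in X$. By the presentation $[E\backslash G_k]$, every
first order deformation of the zip at $x$ is obtained by keeping $\cQ$ and the
isogeny constant and moving $\cP$. Note that the Frobenius pullback of $\cP$
remains constant to first order. Let $\xi$ be a logarithmic vector field near
$x$. The connection $\nabla_\xi$ trivializes $\cM$ along the tangent vector
$\xi(x)$. The conjugate filtration and the divided Frobenius are horizontal,
while $\cP$ moves by the Kodaira-Spencer image of $\xi$, which can be any
element of $\Lie\cG/\Lie\cP$. So the vectors $\xi(x)$ give all first order
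deformations. They are tangent to each $D_\nu$ through $x$, and (H1) follows.

The locus in (H4) is closed in $X^\circ$. If it is not proper, there is a
morphism $\operatorname{Spec}k[[t]]\to X$ which sends the generic point into
this locus and the closed point into $D$. Lift it to
$\breve{\mathbb Z}_p[[t]]$ in such a way that a local equation of each boundary
divisor $D_\nu$ becomes a unit times $t^{n_\nu}$. Pull back $\cM$, and use the
Frobenius lift $t\mapsto t^p$. On the fiber at $t=0$ we get a Frobenius
$\varphi$ and a residue $\mathrm{ad}(R)$, with
\[
\mathrm{ad}(R)\,\varphi=p\,\varphi\,\mathrm{ad}(R),\qquad R=\sum n_\nu R_\nu,
\]
where $R_\nu$ is the residue along $D_\nu$. The $n_\nu$ define a non-zero
lattice point in a cone of the toroidal data. So over $\mathbb C$, a multiple
of $R$ is conjugate to the logarithm of a non-trivial unipotent element of
$\mathbf G^{\rm ad}(\mathbb Q)$. Since $\mathbf G^{\rm ad}$ is
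$\mathbb Q$-simple, $R$ is non-zero in every simple factor. Hence the $i$-th
summand of the fiber at $t=0$ has more than one slope. By Grothendieck's
specialization theorem, so does $\cV_i$ at the generic point, a contradiction.

Finally, write $\mathbf G^{\rm ad}=\mathrm{Res}_{F/\mathbb Q}\mathbf H$ with
$\mathbf H$ absolutely simple. By Fact \ref{fact:crys} (2), the characteristic
polynomial of the Frobenius at $x$ on $\Lie\mathbf H$ has coefficients in $F$.
Its norm at the $p$-adic place corresponding to $G_i$ is the characteristic
polynomial on $\cV_{i,x}$. Its norm to $\mathbb Q$ is the characteristic
polynomial on the whole adjoint isocrystal. So the roots of the latter are
exactly the $\mathbb Q$-conjugates of the eigenvalues on $\cV_{i,x}$, which
gives (H5).
\end{proof}

Suppose that $w\in{}^IW$ is not full in any factor. Then $\cI w\cI$ lies in a
$\delta$-stable parahoric subgroup. By Lang's theorem, every element of
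$\cI w\cI\tau$ is $\sigma$-conjugate to $\tau$, so the stratum of $w$ is
contained in the basic locus. A stratum as in Theorem \ref{thm:main} therefore
belongs to an element $w$ which is full in some factor. By Theorem
\ref{thm:onefactor}, $X_w$ is irreducible, and so is its non-empty open subset
$X_w\cap X^\circ$. This proves Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Andreatta} F.~Andreatta, \emph{On two mod $p$ period maps:
Ekedahl-Oort and fine Deligne-Lusztig stratifications}, Math. Ann.
\textbf{385} (2023).

\bibitem{BST} B.~Bakker, A.~Shankar, J.~Tsimerman, \emph{Integral canonical
models of exceptional Shimura varieties}, arXiv:2405.12392.

\bibitem{BT} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local
II}, Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem{Crew} R.~Crew, \emph{$F$-isocrystals and $p$-adic representations},
Proc. Sympos. Pure Math. \textbf{46}, part 2 (1987).

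\bibitem{Deligne} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation
modulaire, et techniques de construction de mod\`eles canoniques}, Proc.
Sympos. Pure Math. \textbf{33}, part 2 (1979).

\bibitem{EvdG} T.~Ekedahl, G.~van der Geer, \emph{Cycle classes of the E-O
stratification on the moduli of abelian varieties}, Progr. Math. \textbf{269}
(2009).

\bibitem{EG} H.~Esnault, M.~Groechenig, \emph{Cristallinity of rigid flat
connections revisited}, preprint (2023).

\bibitem{Fu} H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc.
Amer. Math. Soc. \textbf{55} (1976).

\bibitem{GK} W.~Goldring, J.-S.~Koskivirta, \emph{Strata Hasse invariants,
Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019).

\bibitem{Goertz} U.~G\"ortz, \emph{On the connectedness of Deligne-Lusztig
varieties}, Represent. Theory \textbf{13} (2009).

\bibitem{GY} U.~G\"ortz, C.-F.~Yu, \emph{The supersingular locus in Siegel
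modular varieties with Iwahori level structure}, Math. Ann. \textbf{353}
(2012).

\bibitem{vH} P.~van Hoften, \emph{Mod $p$ points on Shimura varieties of
parahoric level}, with an appendix by R.~Zhou, arXiv:2010.10496.

\bibitem{HKKP} J.~Huryn, K.~Kedlaya, C.~Klevdal, S.~Patrikis,
\emph{Compatibility of $F$-isocrystals on adjoint Shimura varieties},
arXiv:2505.04492.

\bibitem{MY} K.~Madapusi, A.~Youcis, \emph{On canonicity for integral models of
Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem{Mumford} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the
non-compact case}, Invent. Math. \textbf{42} (1977).

\bibitem{Oort} F.~Oort, \emph{A stratification of a moduli space of abelian
varieties}, Progr. Math. \textbf{195} (2001).

\bibitem{PST} J.~Pila, A.~Shankar, J.~Tsimerman, \emph{Canonical heights on
Shimura varieties and the Andr\'e-Oort conjecture}, with an appendix by
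H.~Esnault and M.~Groechenig, arXiv:2109.08788.

\bibitem{PWZ} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{Algebraic zip data}, Doc.
Math. \textbf{16} (2011).

\bibitem{XZ} L.~Xiao, X.~Zhu, \emph{Cycles on Shimura varieties via geometric
Satake}, arXiv:1707.05700.

\bibitem{Zhang} C.~Zhang, \emph{Ekedahl-Oort strata for good reductions of
Shimura varieties of Hodge type}, Canad. J. Math. \textbf{70} (2018).

\end{thebibliography}

\end{document}
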